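\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lp}{\mathscr{L}}
\newcommand{\M}{\mathsf{M}}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\title[Unitary classification of Schr\"{o}dinger operators]{On the unitary classification of one-dimensional Schr\"{o}dinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A55, 34B20, 34L05, 34L40, 30J10, 47B25}

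\keywords{inverse spectral problem, one-dimensional Schr\"{o}dinger equation, prescribed spectrum, spectral multiplicity, Schur functions}

\begin{document}

\begin{abstract}
We determine which self-adjoint operators are unitarily equivalent to a Schr\"{o}dinger operator on the line. Apart from the classical restrictions on the multiplicity, the only condition is that the distance from $\lambda$ to the spectrum be $o(\sqrt{\lambda})$ as $\lambda \to +\infty$. The potential can always be taken infinitely differentiable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result} \label{sec:introduction}

Inverse spectral theory asks two questions about spectral data of the equation
\begin{equation} \label{eq:SL}
  -y''(x) + q(x) y(x) = \lambda y(x),
\end{equation}
namely whether they determine $q$, and which data actually occur. On a finite interval, Borg~\cite{B46} answered the first question for two spectra, and the second was settled by Levitan and Gasymov~\cite{LG64}, Marchenko~\cite{M77} and others. Guliyev~\cite{G20} treated both questions for boundary conditions of the form
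\begin{equation} \label{eq:boundary}
  \frac{y'(0)}{y(0)} = -f(\lambda)
\end{equation}
with a rational Herglotz--Nevanlinna function $f$. In all these results the admissible spectra obey rigid asymptotic formulas.

On unbounded intervals even the description of a single spectrum is a problem. The spectral measures of half-line operators were characterized by Gelfand and Levitan~\cite{GL51}, and their theorem shows that any spectral type may occur in a \emph{bounded} range of energies (see Aronszajn~\cite{A57}). On the line the measure is replaced by a $2 \times 2$ matrix~\cite{R67}. These matrices do not form a convex set, and Gesztesy and Simon~\cite{GS04} identify this as the obstacle to transferring half-line arguments to the line. The constructions known to us of potentials on the line with a prescribed infinite discrete spectrum are perturbations of a fixed model, such as the harmonic oscillator~\cite{MT82}, \cite{L88}, \cite{CKK04}. With point interactions on a bounded interval, Behrndt and Khrabustovskyi~\cite{BK22} prescribed the essential spectrum together with a bounded part of the discrete spectrum.

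Here we describe all possible spectra, together with their types and multiplicities. By a \emph{potential} we mean a real locally integrable function $q$ for which~(\ref{eq:SL}) is in the limit point case at every infinite endpoint. For a potential on $\R$, let $H_q$ be the corresponding self-adjoint operator in $\Lp_2(\R)$. We say that a closed set $\Sigma \subset \R$ satisfies the \emph{gap condition} if
\begin{equation} \label{eq:gap}
  \dist(\lambda, \Sigma) = o\big(\sqrt{\lambda}\big), \qquad \lambda \to +\infty.
\end{equation}

\begin{theorem} \label{thm:line}
For a self-adjoint operator $A$ in a separable Hilbert space the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is unitarily equivalent to $H_q$ for some potential $q$ on $\R$;
\item[(b)] $A$ is unitarily equivalent to $H_q$ for some potential $q \in C^\infty(\R)$;
\item[(c)] the spectral multiplicity of $A$ is at most two, the singular part of $A$ has multiplicity at most one, and $\spec A$ satisfies the gap condition.
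\end{enumerate}
\end{theorem}

The operator $A$ need not be bounded below. The necessity of (c) is essentially classical: the restrictions on the multiplicity are due to Kac~\cite{K63}, and estimates of gaps go back to Hartman and Putnam~\cite{HP50}. The new statement is that there are no other restrictions.

\begin{corollary} \label{cor:sets}
A closed set $\Sigma \subset \R$ is the spectrum of some $H_q$ if and only if it satisfies the gap condition. In particular, a sequence $\lambda_0 < \lambda_1 < \ldots$ tending to $+\infty$ is the spectrum of some $H_q$ if and only if
\begin{equation*}
  \sqrt{\lambda_{n+1}} - \sqrt{\lambda_n} \to 0.
\end{equation*}
In both cases $q$ can be taken in $C^\infty(\R)$.
\end{corollary}

Thus no asymptotic formula, and no regularity in the distribution of the eigenvalues, is required. For example, a potential whose eigenvalues are the primes $p_n$ has been sought in the physics literature~\cite{Mu97}. It exists if and only if $p_{n+1} - p_n = o(\sqrt{p_n})$, a bound which to our knowledge is open. On the other hand, the gaps between the positive ordinates $\gamma$ of the zeros of the Riemann zeta function tend to zero by a theorem of Littlewood~\cite[Chapter~9]{Ti86}. Hence the set of the numbers $\gamma^2$ is the spectrum of a smooth potential.

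The first step of the proof also gives the half-line version, which is much closer to the Gelfand--Levitan theorem.

\begin{theorem} \label{thm:half}
A self-adjoint operator is unitarily equivalent to the operator generated by~(\ref{eq:SL}) with a potential on $[0, \infty)$ and a condition $y'(0) = h y(0)$, $h \in \R$, if and only if its spectrum is simple and satisfies the gap condition. The potential can be taken in $C^\infty[0, \infty)$.
\end{theorem}

We make no claim about the size of $q$ at infinity. Restrictions of that kind lead to a different problem: for bounded $q$, for instance, the left-hand side of~(\ref{eq:gap}) is bounded.

A problem on the line is a problem on $[0, \infty)$ with the condition~(\ref{eq:boundary}), where $f$ is the (nonrational) Weyl function of the left half-line. We have to produce $f$ and the right half of the potential simultaneously. We first build one half-line problem of the required spectral type whose Schur function $\Theta$ is extremely small at high energies. We then split $\Theta$ into two factors which are still extremely small, and these define the two halves of $q$. The description of a spectrum through a product of two Schur functions is taken from Makarov and Poltoratski~\cite{MP05}. Our splitting is in the spirit of Hoffman's factorization theorem~\cite{H67}. It is also an infinite counterpart of the choice, in~\cite{G20}, of the poles of $f$ among the zeros of an auxiliary function.

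The negative spectrum is inserted afterwards by a continuous version of the double commutation method~\cite{GT96}, whose algebra is that of generalized B\"{a}cklund--Darboux transformations~\cite{SSR13}. One-sided transformations of this kind were used by Marchenko~\cite{M91} and Rybkin~\cite{Ry23}. A two-sided one, over the zero potential, underlies the primitive potentials of Dyachenko, Zakharov and Zakharov~\cite{DZZ16}.

Section~\ref{sec:preliminaries} collects the classical results we use and introduces flat Schur functions. Section~\ref{sec:necessary} contains the necessary conditions. The inverse problem is solved for nonnegative operators in Section~\ref{sec:positive} and in general in Section~\ref{sec:general}. Three auxiliary lemmas are proved in the appendix.

\section{Preliminaries} \label{sec:preliminaries}

We write $\cong$ for unitary equivalence and $\M(\mu)$ for multiplication by $\lambda$ in $\Lp_2(\mu)$. For a Borel set $E$, $\M(E)$ is the same operator for Lebesgue measure on $E$. By multiplicity theory, the first two conditions in Theorem~\ref{thm:line}(c) mean that
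\begin{equation} \label{eq:model}
  A \cong \M(\mu) \oplus \M(E),
\end{equation}
where $\mu$ is a finite positive measure and Lebesgue measure on $E$ is absolutely continuous with respect to $\mu$. In this case $\spec A = \supp \mu$. Fourier transforms are normalized by $\widehat{\sigma}(x) = \int e^{-\iu t x} \,\du\sigma(t)$, and $k = \sqrt{\lambda}$ lies in the upper half-plane $\C_+$ for $\lambda \notin [0, \infty)$.

For a potential on $\R$, let $y_\pm(x, \lambda)$ be the solutions of~(\ref{eq:SL}) which are square integrable near $\pm\infty$, and let $m_\pm(\lambda) := \pm y_\pm'(0, \lambda) / y_\pm(0, \lambda)$. The functions
\begin{equation*}
  M_1 := -\frac{1}{m_- + m_+}, \qquad M_2 := \frac{m_- m_+}{m_- + m_+}
\end{equation*}
are Herglotz--Nevanlinna functions. Denote their measures by $\rho_1$ and $\rho_2$.

\begin{theorem}[{\cite{K63}; see also \cite{Gi98}, \cite{S05}, \cite[Chapter~9]{T14}}] \label{thm:Kac}
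We have $H_q \cong \M(\rho_1 + \rho_2) \oplus \M(E)$, where $E$ is the set of real $\lambda$ at which both limits $m_\pm(\lambda + \iu 0)$ are finite and have positive imaginary parts.
\end{theorem}

We need the Gelfand--Levitan theorem in the following form.

\begin{theorem}[{\cite{GL51}, \cite{LG64}, \cite[Section~2.3]{M77}}] \label{thm:GL}
Let $\rho$ be a positive measure on $\R$ such that $\int_0^\infty (1 + \lambda)^{-1} \du\rho < \infty$ and $\int_{-\infty}^0 e^{x \sqrt{|\lambda|}} \du\rho < \infty$ for all $x$. Assume that
\begin{enumerate}
\item[(i)] the function $\Phi(x) := \int \lambda^{-1} (1 - \cos \sqrt{\lambda} x) \,\du\rho(\lambda)$ belongs to $C^\infty[0, \infty)$ and $\Phi'(0) = 1$;
\item[(ii)] if $f \in \Lp_2(0, \infty)$ has bounded support and $\int_0^\infty f(x) \cos \sqrt{\lambda} x \,\du x$ vanishes $\rho$-a.e., then $f = 0$.
\end{enumerate}
Then there is a real $q \in C^\infty[0, \infty)$ for which $\rho$ is a spectral function. That is, if $\varphi$ solves~(\ref{eq:SL}) with $\varphi(0, \lambda) = 1$ and $\varphi'(0, \lambda) = h := -\Phi''(0)$, then $f \mapsto \int_0^\infty f(x) \varphi(x, \lambda) \,\du x$ extends to an isometry of $\Lp_2(0, \infty)$ into $\Lp_2(\rho)$. If $\Phi(x) = x$ near $0$, then $q = 0$ near $0$.
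\end{theorem}

Let $\mathscr{S}$ be the class of analytic functions $\theta$ in $\C_+$ with $|\theta| < 1$ and $\theta(-\overline{k}) = \overline{\theta(k)}$. Let $\sigma \ne 0$ be an even positive measure with $\int (1 + t^2)^{-1} \du\sigma < \infty$. We define $F_\sigma$ and $\theta_\sigma \in \mathscr{S}$ by
\begin{equation} \label{eq:F}
  F_\sigma(k) = \frac{1 + \theta_\sigma(k)}{1 - \theta_\sigma(k)} := \frac{k}{\pi \iu} \int \frac{\du\sigma(t)}{t^2 - k^2},
\end{equation}
so that $\re F_\sigma$ is the Poisson integral of $\sigma$. By the Herglotz representation, every $\theta \in \mathscr{S}$ with $\theta(\iu y) \to 0$ as $y \to \infty$ arises in this way. Let $\rho_\sigma$ be the image of $\sigma / \pi$ under $t \mapsto t^2$, and put
\begin{equation*}
  \Phi_\sigma(x) := \frac{1}{\pi} \int \frac{1 - \cos t x}{t^2} \,\du\sigma(t), \qquad \Psi_\sigma(x) := \Phi_\sigma(x) - |x|.
\end{equation*}
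Then $\Psi_\sigma$ is even, continuous and $O(1 + x^2)$, and $\widehat{\sigma} = 2 \pi \delta + \pi \Psi_\sigma''$ in the sense of distributions. Moreover,
\begin{equation} \label{eq:transforms}
  \frac{\iu}{k} F_\sigma(k) = \int \frac{\du\rho_\sigma(\xi)}{\xi - \lambda}, \qquad F_\sigma(k) - 1 = -k^2 \int_0^\infty \Psi_\sigma(x) e^{\iu k x} \,\du x.
\end{equation}

For $c > 0$ set $\Omega_c := \{ k : \im k \ge c \log (2 + |\re k|) \}$. We call $\theta \in \mathscr{S}$ \emph{flat} if $|\theta(k)| \le e^{-a \im k}$ for some $a > 0$ and
\begin{equation*}
  \theta(k) = O\big( |k|^{-N} \big), \qquad k \to \infty, \quad k \in \Omega_c,
\end{equation*}
for all $c > 0$ and all $N$.

\begin{lemma} \label{lem:flat}
The function $\theta_\sigma$ is flat if and only if $\Psi_\sigma$ is infinitely differentiable and vanishes near $0$.
\end{lemma}
\begin{proof}
Suppose that $\Psi_\sigma$ is smooth and vanishes on $[0, \varepsilon]$. Let $\zeta \in C_0^\infty(\R)$ equal $1$ on $[0, R]$. The contribution of $\zeta \Psi_\sigma$ to the last integral in~(\ref{eq:transforms}) is $O(|k|^{-N})$ in $\C_+$ for every $N$. The contribution of $(1 - \zeta) \Psi_\sigma$ is $O(e^{-R \im k})$ for $\im k \ge 1$. In $\Omega_c$ we have $(1 + 1/c) \im k \ge \log |k|$, and $R$ is arbitrary. Since $|\theta_\sigma| \le |F_\sigma - 1|$, this gives the required decay. Also $\theta_\sigma(\iu y) = O(y^2 e^{-\varepsilon y})$, so the canonical factorization gives $|\theta_\sigma(k)| \le e^{-\varepsilon \im k}$.

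Conversely, let $\theta_\sigma$ be flat. Then $F_\sigma - 1 = O(e^{-a \im k})$ in every half-plane $\im k \ge y > 0$, and by~(\ref{eq:transforms})
\begin{equation*}
  \Psi_\sigma(x) = -\frac{1}{2 \pi} \int_{\im k = y} \frac{F_\sigma(k) - 1}{k^2} e^{-\iu k x} \,\du k, \qquad x \ge 0.
\end{equation*}
Letting $y \to \infty$ we get $\Psi_\sigma = 0$ on $[0, a)$. If $0 \le x \le 1/c$, then the integrand is $O(1 / |k|)$ between the line and $\partial \Omega_c$, so the contour can be moved to $\partial \Omega_c$. There the integrand and all its derivatives in $x$ decay faster than any power of $|k|$. Since $c$ is arbitrary, $\Psi_\sigma$ is smooth.
\end{proof}

\begin{lemma} \label{lem:half}
Let $\theta_\sigma$ be flat and let $\tau$ be a positive measure on $(-\infty, 0)$ with $\int e^{s |\lambda|} \du\tau < \infty$ for all $s$. Then $\rho_\sigma + \tau$ is the spectral measure of a half-line operator with a potential $q \in C^\infty[0, \infty)$ and a condition $y'(0) = h y(0)$. If $\tau = 0$, then $h = 0$, $q$ vanishes near $0$, and
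\begin{equation} \label{eq:m}
  m_+(\lambda) = \iu k \, \frac{1 - \theta_\sigma(k)}{1 + \theta_\sigma(k)}.
\end{equation}
\end{lemma}
\begin{proof}
We check the hypotheses of Theorem~\ref{thm:GL}. The measure $\tau$ contributes an even entire function to $\Phi$, so (i) follows from Lemma~\ref{lem:flat}.

Since $\widehat{\sigma} - 2 \pi \delta$ is smooth, $\int |\widehat{f}|^2 \du\sigma$ is the quadratic form on $\Lp_2(-R, R)$ of $2 \pi I$ plus a compact operator. Its null space is therefore finite-dimensional for every $R$. If $f \ne 0$ violated (ii), then the translates of its even extension by amounts in $[0, 1]$ would span an infinite-dimensional subspace of such a null space. This proves (ii).

For $f$ with bounded support, $\int f \varphi \,\du x$ grows at most like $e^{C \sqrt{|\lambda|}}$ as $\lambda \to -\infty$. Hence Lemma~\ref{lem:limit_point} shows that the resulting $q$ is in the limit point case. The spectral function is then unique, and it is the spectral measure of the operator. If $\tau = 0$, then $\Phi(x) = x$ near $0$, so $h = 0$ and $q = 0$ near $0$. In this case $-1/m_+(\lambda) = \int (\xi - \lambda)^{-1} \du\rho_\sigma(\xi)$, which is~(\ref{eq:m}) by~(\ref{eq:F}) and~(\ref{eq:transforms}).
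\end{proof}

\section{Properties of the spectrum} \label{sec:necessary}

The restrictions on the multiplicity in Theorem~\ref{thm:line} are contained in Theorem~\ref{thm:Kac}, and the spectrum of a half-line operator is always simple. It remains to verify the gap condition. The same argument covers both cases; we denote the operator by $H$.

Fix a nonzero $\chi \in C_0^\infty(0, 1)$ and $R > 0$, and put $\chi_R(x) := \chi(x / R)$. For $k > 0$ let $y$ be the solution of~(\ref{eq:SL}) with $\lambda = k^2$, $y(0) = 1$ and $y'(0) = \iu k$. As $k \to \infty$ we have $y = e^{\iu k x} + O(1/k)$ and $y' = \iu k e^{\iu k x} + O(1)$ uniformly on $[0, R]$. The function $\chi_R y$ belongs to the domain of $H$, and $(H - k^2) (\chi_R y) = -2 \chi_R' y' - \chi_R'' y$. Therefore
\begin{equation*}
  \limsup_{k \to \infty} \frac{\dist(k^2, \spec H)}{k} \le \frac{2 \| \chi' \|_2}{R \| \chi \|_2}.
\end{equation*}
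Letting $R \to \infty$ we obtain~(\ref{eq:gap}).

\section{Inverse problem for nonnegative operators} \label{sec:positive}

We first show that the gap condition leaves enough room to choose a measure of the given class with a flat Schur function.

\begin{lemma} \label{lem:measure}
Let $\mu$ be a finite positive measure on $(0, \infty)$ whose support satisfies the gap condition. Then there is an even measure $\sigma$ such that $\rho_\sigma$ is equivalent to $\mu$ and $\theta_\sigma$ is flat and not identically zero.
\end{lemma}
\begin{proof}
Let $\nu$ be the even measure whose image under $t \mapsto t^2$ is $\mu$. The gap condition means that $d(t) := \sup_{k \ge t} \dist(k, \supp \nu) \to 0$ as $t \to \infty$. Put $t_0 := 0$ and $t_{n+1} := t_n + 2 d(t_n) + 1/(n+1)$. Then $t_n \to \infty$, $t_{n+1} - t_n \to 0$ and $\nu([t_n, t_{n+1})) > 0$. Let $I$ run over the intervals $[t_n, t_{n+1})$ and their mirror images, and let $\nu_I$ be the restriction of $\nu$ to $I$, normalized to have mass one. Replacing $\mu$ by an equivalent measure if necessary, we may assume that some $\nu_I$ is not a multiple of Lebesgue measure on $I$.

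For a real $g \in \Lp_\infty(\R)$ consider the signed measures
\begin{equation*}
  \eta_I(g) := \Big( \int_I g \,\du t \Big) \nu_I - g \mathbf{1}_I \,\du t.
\end{equation*}
Fix a real even Schwartz function $\phi$ with $\widehat{\phi} = 1$ on $[-1, 1]$, and put $\phi_R(t) := R \phi(R t)$. Then
\begin{align*}
  \big| (\phi_R * \eta_I(g))(k) \big| &= \Big| \int_I \int_I g(t) \big( \phi_R(k - s) - \phi_R(k - t) \big) \,\du\nu_I(s) \,\du t \Big| \\
  &\le \| g \|_\infty |I| \int_I |\phi_R'(k - t)| \,\du t.
\end{align*}
Let $\ell := \max |I|$, let $j(I)$ be the largest integer $j$ with $|I| \le 4^{-j} \ell$, and set $R_I := \varepsilon 2^{j(I)}$. Each value of $j(I)$ is taken only finitely many times. Grouping the intervals by this value, we see that the series
\begin{equation*}
  T g := \sum_I \phi_{R_I} * \eta_I(g)
\end{equation*}
converges uniformly and that
\begin{equation*}
  \| T g \|_\infty \le \| g \|_\infty \sum_{j \ge 0} 4^{-j} \ell \cdot \varepsilon 2^j \| \phi' \|_1 = 2 \varepsilon \ell \| \phi' \|_1 \| g \|_\infty.
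\end{equation*}
Choose $\varepsilon > 0$ so that $\| T \| \le 1/3$. The equation $g + T g = 1$ then has an even solution with $1/2 \le g \le 3/2$. Define
\begin{equation*}
  \sigma := \sum_I \Big( \int_I g \,\du t \Big) \nu_I.
\end{equation*}
This measure is even and equivalent to $\nu$, and $\int (1 + t^2)^{-1} \du\sigma < \infty$. It is not Lebesgue measure, so $\theta_\sigma \not\equiv 0$. As tempered distributions,
\begin{equation*}
  \sigma - \du t = \sum_I \eta_I(g) + (g - 1) \,\du t = \sum_I \big( \eta_I(g) - \phi_{R_I} * \eta_I(g) \big).
\end{equation*}
The Fourier transform of the term with index $I$ is a smooth function which vanishes on $[-R_I, R_I]$. Since $R_I \ge \varepsilon$ and $R_I \to \infty$, the function $\pi \Psi_\sigma'' = \widehat{\sigma} - 2 \pi \delta$ is a locally finite sum of smooth functions and vanishes near $0$. As $\Psi_\sigma$ is even and $\Psi_\sigma(0) = 0$, Lemma~\ref{lem:flat} applies.
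\end{proof}

The next lemma is the passage from the half-line to the line.

\begin{lemma} \label{lem:factor}
Let $\Theta \not\equiv 0$ be flat, and let $G = -G$ be a Borel set with $|\Theta(t + \iu 0)| < 1$ a.e.\ on $G$. Then $\Theta = \theta_- \theta_+$, where $\theta_-$ and $\theta_+$ are flat and the set on which both $|\theta_\pm(t + \iu 0)| < 1$ coincides with $G$ up to a null set.
\end{lemma}
\begin{proof}
Write $y = \im k$. Below, $C$ and $c_0$ denote positive absolute constants. The canonical factorization of $\Theta$ reads
\begin{equation} \label{eq:canonical}
  \Theta(k) = e^{\iu a k} B(k) \exp \Big( \frac{\iu k}{\pi} \int \frac{\du\omega(t)}{t^2 - k^2} \Big).
\end{equation}
Here $a > 0$, $\omega = \omega_s - \log |\Theta(t + \iu 0)| \,\du t$ is an even positive measure with singular part $\omega_s$, and $B$ is a Blaschke product which is real on the imaginary axis. Its zeros $w$, listed with multiplicities, are symmetric with respect to that axis. Put
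\begin{equation*}
  P(k) := a y + \frac{1}{\pi} \int \frac{y \,\du\omega(t)}{|k - t|^2} + \sum_w \frac{y \im w}{|k - \overline{w}|^2}.
\end{equation*}

\emph{Step 1: $P$ is large.} For the Blaschke factor $b_w$ with zero $w$ we have
\begin{equation} \label{eq:blaschke}
  -\log |b_w(k)| = \frac{1}{2} \log \Big( 1 + \frac{4 y \im w}{|k - w|^2} \Big) \ge \frac{1 - |b_w(k)|^2}{2} = \frac{2 y \im w}{|k - \overline{w}|^2}.
\end{equation}
Let $\Delta$ be the disc with centre $k$ and radius $y/2$. The mean value of $-\log |b_w|$ over $\Delta$ is at most $C y \im w / |k - \overline{w}|^2$. Indeed, if $|k - w| \ge 3y/4$, then $|z - w| \ge c_0 |k - \overline{w}|$ for $z \in \Delta$, and we use $\log(1 + x) \le x$. Otherwise $\im w$ and $|k - \overline{w}|$ are comparable to $y$, and the mean value is bounded by scaling. The remaining part of $-\log |\Theta|$ is harmonic. Hence the mean value of $-\log |\Theta|$ over $\Delta$ is at most $C P(k)$.

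If $k \in \Omega_c$ with $c \le 1$, then $\Delta \subset \Omega_{c/3}$ and $|z| \ge |k|/2$ on $\Delta$. The flatness of $\Theta$ therefore gives, for every $c > 0$,
\begin{equation} \label{eq:P}
  \frac{P(k)}{\log |k|} \to \infty, \qquad k \to \infty, \quad k \in \Omega_c.
\end{equation}

\emph{Step 2: the splitting.} Each factor receives $e^{\iu a k / 2}$, half of $\omega_s$, and half of the absolutely continuous part of $\omega$ on $G$. For each integer $n \ge 0$, cut $[n, n+1) \setminus G$ into two pieces on which the absolutely continuous part of $\omega$ has equal masses. Give one piece, with its mirror image, to each factor. We obtain even measures $\omega_\pm$ with $\omega_- + \omega_+ = \omega$ and $\omega_\pm([n, n+1)) = \omega([n, n+1)) / 2$. Their densities are both positive exactly on $G$, up to a null set.

To distribute the zeros, partition the quadrant $\re w \ge 0$, $\im w > 0$ into the squares
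\begin{equation*}
  [n, n+1) \times (0, 1), \qquad [n 2^j, (n+1) 2^j) \times [2^j, 2^{j+1}), \qquad n, j \ge 0.
\end{equation*}
Assign to a zero $w$ the weight $\im w$. In a square $Q$ with side $\ell_Q$ the total weight is finite, by the Blaschke condition, and each weight is at most $2 \ell_Q$. So the zeros in $Q$ with $\re w > 0$ can be divided into two groups, each of which has at least half of their total weight minus $2 \ell_Q$. Divide the zeros in $Q$ with $\re w = 0$ in the same way. Give one group of each kind to each factor, and distribute the zeros with $\re w < 0$ by symmetry.

Define $\theta_\pm$ by formulas like~(\ref{eq:canonical}), normalizing the Blaschke products so that they are real on the imaginary axis and their product is $B$. Then $\theta_\pm \in \mathscr{S}$, $\theta_- \theta_+ = \Theta$ and $|\theta_\pm(k)| \le e^{-a y / 2}$. The assertion about the boundary values holds by the choice of $\omega_\pm$.

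\emph{Step 3: the factors are flat.} Let $y \ge 1$. The function $|k - t|$ varies by at most an absolute factor on each unit interval, and so does $|k - \overline{w}|$ on each square and on its mirror image. The weight lost in the squares with side $2^j$ contributes at most
\begin{equation*}
  C \sum_{n \in \mathbb{Z}} \frac{y 2^j}{(\re k - n 2^j)^2 + (y + 2^j)^2} \le \frac{C y}{y + 2^j}
\end{equation*}
to the sum in $P(k)$, and $\sum_{j \ge 0} y / (y + 2^j) \le C \log(2 + y)$. Using~(\ref{eq:blaschke}) we conclude that
\begin{equation*}
  -\log |\theta_\pm(k)| \ge c_0 P(k) - C \log(2 + y).
\end{equation*}
Together with~(\ref{eq:P}) this shows that $\theta_-$ and $\theta_+$ are flat.
\end{proof}

\begin{proposition} \label{prop:positive}
Let $\mu$ be as in Lemma~\ref{lem:measure}, and let Lebesgue measure on $E \subset (0, \infty)$ be absolutely continuous with respect to $\mu$. Then $H_q \cong \M(\mu) \oplus \M(E)$ for some potential $q \in C^\infty(\R)$.
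\end{proposition}
\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:measure}, and put $\Theta := \theta_\sigma$ and $G := \{ t : t^2 \in E \}$. The density of $\sigma$ equals $(1 - |\Theta|^2) / |1 - \Theta|^2$ a.e., and it is positive a.e.\ on $G$. So Lemma~\ref{lem:factor} applies and gives $\Theta = \theta_- \theta_+$. By Lemma~\ref{lem:half} with $\tau = 0$, there are potentials $q_\pm \in C^\infty[0, \infty)$ which vanish near $0$ and have the Weyl functions
\begin{equation*}
  m_\pm(\lambda) = \iu k \, \frac{1 - \theta_\pm(k)}{1 + \theta_\pm(k)}.
\end{equation*}
Put $q(x) := q_\pm(\pm x)$ for $\pm x \ge 0$. This is a smooth potential on $\R$, and for it
\begin{equation*}
  M_1 = \frac{\iu (1 + \theta_-)(1 + \theta_+)}{2 k (1 - \Theta)}, \qquad \frac{M_2}{\lambda} = \frac{\iu (1 - \theta_-)(1 - \theta_+)}{2 k (1 - \Theta)}.
\end{equation*}
Adding these expressions and using~(\ref{eq:transforms}), we get
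\begin{equation} \label{eq:trace}
  M_1(\lambda) + \frac{M_2(\lambda)}{\lambda} = \frac{\iu}{k} \, \frac{1 + \Theta(k)}{1 - \Theta(k)} = \int \frac{\du\rho_\sigma(\xi)}{\xi - \lambda}.
\end{equation}
Stieltjes inversion gives $\du\rho_1 + \lambda^{-1} \du\rho_2 = \du\rho_\sigma$ on $(0, \infty)$.

On $(-\infty, 0)$ the functions $m_\pm$ are analytic and negative. Hence $\rho_1$ and $\rho_2$ vanish there, and $M_1 > 0 > M_2$. The mass of $\rho_j$ at $0$ equals $\lim_{\lambda \uparrow 0} |\lambda| M_j(\lambda)$. For $j = 2$ it is zero because $M_2 < 0$. For $j = 1$ it is at most $\rho_\sigma(\{0\}) = 0$, by~(\ref{eq:trace}) and $M_2 / \lambda > 0$. Thus $\rho_1 + \rho_2$ is equivalent to $\mu$.

Finally, $\im m_\pm(\lambda + \iu 0) = k (1 - |\theta_\pm|^2) / |1 + \theta_\pm|^2$ for a.e.\ $\lambda = k^2 > 0$. So both imaginary parts are positive exactly on $E$, up to a null set. It remains to apply Theorem~\ref{thm:Kac}.
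\end{proof}

\section{Inverse problem in the general case} \label{sec:general}

We now show that any negative spectrum allowed by Theorem~\ref{thm:Kac} can be added to a nonnegative operator.

\begin{proposition} \label{prop:negative}
Let $q \in C^\infty(\R)$ be a potential with $H_q \ge 0$. Let $\mu$ be a finite positive measure on $(-\infty, 0)$, and let Lebesgue measure on $E \subset (-\infty, 0)$ be absolutely continuous with respect to $\mu$. Then
\begin{equation*}
  H_{\widetilde{q}} \cong H_q \oplus \M(\mu) \oplus \M(E)
\end{equation*}
for some potential $\widetilde{q} \in C^\infty(\R)$.
\end{proposition}
\begin{proof}
\emph{Step 1: an auxiliary space.} Let $\mu_s$ be the singular part of $\mu$, and let $Z$, $a$ and $b$ be given by Lemma~\ref{lem:weights} applied to $\mu_s$. Choose $E_1 \subset (-\infty, 0) \setminus Z$ so that $\mu$ is equivalent to $\tau_1 := \mu_s + \mathbf{1}_{E_1} \du\lambda$, and put $a := 1$ on $E_1$. We may assume that $E \subset E_1$. Set $\tau_2 := \mathbf{1}_E \,\du\lambda$ and
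\begin{equation*}
  \mathscr{K} := \Lp_2(\tau_1) \oplus \Lp_2(\tau_2), \qquad \Lambda := \M(\tau_1) \oplus \M(\tau_2) \cong \M(\mu) \oplus \M(E).
\end{equation*}
Let $P_1$ and $P_2$ be the projections onto the two summands. We write $u \otimes v$ for the operator $g \mapsto \langle g, v \rangle u$.

Since $H_q \ge 0$, for $\lambda < 0$ the solutions $y_\pm$ are linearly independent and can be normalized by $y_\pm(0, \lambda) = 1$. Put
\begin{gather*}
  n(\lambda) := 1 + |m_-(\lambda)| + |m_+(\lambda)| + \| y_-(\cdot, \lambda) \|_{\Lp_2(-\infty, 0)} + \| y_+(\cdot, \lambda) \|_{\Lp_2(0, \infty)}, \\
  u_1(x, \lambda) := \frac{a(\lambda) e^{-2 \lambda^2}}{n(\lambda)} y_-(x, \lambda), \qquad u_2(x, \lambda) := \frac{b(\lambda) e^{-2 \lambda^2}}{n(\lambda)} y_+(x, \lambda).
\end{gather*}
We regard $u(x) := (u_1(x, \cdot), u_2(x, \cdot))$ as a real element of $\mathscr{K}$. Each $x$-derivative of $y_\pm / n$ is $O(e^{C \sqrt{|\lambda|}})$, locally uniformly in $x$. Hence $e^{\Lambda^2} u(x)$ is a smooth $\mathscr{K}$-valued function, and $u'' = (q - \Lambda) u$. Moreover, $\| e^{\Lambda^2} u_1(x) \|$ is square integrable near $-\infty$, and $\| e^{\Lambda^2} u_2(x) \|$ near $+\infty$.

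\emph{Step 2: the new potential.} Let $K \colon \Lp_2(\tau_2) \to \Lp_2(\tau_1)$ be the principal value integral operator with kernel
\begin{equation*}
  \frac{u_1(0, \lambda) u_2'(0, \xi) - u_1'(0, \lambda) u_2(0, \xi)}{\lambda - \xi}.
\end{equation*}
This operator is bounded, and remains so after its kernel is multiplied by $e^{\lambda^2 + \xi^2}$. Indeed, for $\lambda \in E_1$ we get a sum of two Hilbert transforms composed with bounded multipliers. For $\lambda \in Z$ the inequality $a(\lambda) b(\xi) \le |\lambda - \xi|$ bounds the modified kernel by $2 e^{-\lambda^2 - \xi^2}$, which is a Hilbert--Schmidt kernel. Put $K(x) := K + \int_0^x u_1 \otimes u_2$ and
\begin{equation*}
  S(x) := \begin{pmatrix} I + \int_{-\infty}^x u_1 \otimes u_1 & K(x) \\[1mm] K(x)^* & -I - \int_x^\infty u_2 \otimes u_2 \end{pmatrix}, \qquad D := P_1 - P_2.
\end{equation*}
The operator $S(x)$ is real and self-adjoint, and $S(x) - D = e^{-\Lambda^2} S_0(x) e^{-\Lambda^2}$ with a bounded $S_0(x)$ depending smoothly on $x$. We have
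\begin{equation} \label{eq:S}
  S' = u \otimes u, \qquad \Lambda S - S \Lambda = u \otimes u' - u' \otimes u.
\end{equation}
The second identity is checked on the kernels. One uses
\begin{equation*}
  \big( u_i(x, \lambda) u_j'(x, \xi) - u_i'(x, \lambda) u_j(x, \xi) \big)' = (\lambda - \xi) u_i(x, \lambda) u_j(x, \xi),
\end{equation*}
together with the fact that the Wronskian of two square integrable solutions vanishes at a limit point endpoint.

The off-diagonal terms cancel in $\re \langle S g, D g \rangle$, so $\re \langle S g, D g \rangle \ge \| g \|^2$. Thus $S(x)$ is invertible for all $x$. Define
\begin{equation*}
  v := S^{-1} u, \qquad p := \langle u, v \rangle, \qquad \widetilde{q} := q - 2 p'.
\end{equation*}
The function $\widetilde{q}$ is real and smooth. Since $D v = u - (S - D) v$, the function $e^{\Lambda^2} v$ is smooth as well. Differentiating $S v = u$ twice and using~(\ref{eq:S}), we find
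\begin{gather*}
  S v'' = (q - \Lambda) u - \big( \langle v', u \rangle + p' \big) u - p u', \\
  \Lambda u = \Lambda S v = S \Lambda v + \langle v, u' \rangle u - p u'.
\end{gather*}
Hence $S v'' = (q - 2 p') u - S \Lambda v$, that is,
\begin{equation} \label{eq:v}
  -v'' + \widetilde{q} v = \Lambda v.
\end{equation}

\emph{Step 3: an intertwining isometry.} For $f \in C_0^\infty(\R)$ put
\begin{equation*}
  J(x) := P_1 \int_x^\infty f v - P_2 \int_{-\infty}^x f v, \qquad f^\circ := f - \langle J, u \rangle, \qquad f^\bullet := \int_{\R} f v,
\end{equation*}
and $U f := (f^\circ, f^\bullet)$. From $J' = -f v$ and~(\ref{eq:S}) we get
\begin{equation*}
  \langle S J, J \rangle' = |\langle J, u \rangle|^2 - 2 \re \big( \overline{f} \langle J, u \rangle \big) = |f^\circ|^2 - |f|^2.
\end{equation*}
To the left of the support of $f$ we have $J = P_1 f^\bullet$, and to the right $J = -P_2 f^\bullet$. Thus $\langle S J, J \rangle$ tends to $\| P_1 f^\bullet \|^2$ at $-\infty$ and to $-\| P_2 f^\bullet \|^2$ at $+\infty$. It follows that $\| f^\circ \|^2 + \| f^\bullet \|^2 = \| f \|^2$. So $U$ extends to an isometry of $\Lp_2(\R)$ into $\Lp_2(\R) \oplus \mathscr{K}$.

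Now replace $f$ by $L f := -f'' + \widetilde{q} f$. By~(\ref{eq:v}) and integration by parts, $f^\bullet$ is replaced by $\Lambda f^\bullet$ and $J$ by $\Lambda J + f' v - f v'$. Therefore
\begin{equation*}
  (L f)^\circ = -f'' + \big( \widetilde{q} + \langle v', u \rangle \big) f - p f' - \langle \Lambda J, u \rangle.
\end{equation*}
On the other hand, direct differentiation gives
\begin{equation*}
  -(f^\circ)'' + q f^\circ = -f'' + \big( q - p' - \langle v, u' \rangle \big) f - p f' - \langle \Lambda J, u \rangle.
\end{equation*}
The right-hand sides coincide because $p' = \langle v', u \rangle + \langle v, u' \rangle$. Since $(L f)^\circ \in \Lp_2(\R)$, the function $f^\circ$ lies in the domain of $H_q$, and
\begin{equation} \label{eq:intertwine}
  U L f = (H_q \oplus \Lambda) U f, \qquad f \in C_0^\infty(\R).
\end{equation}
Also $f^\bullet$ lies in the domain of $e^{\Lambda^2}$. By Lemma~\ref{lem:limit_point}, $\widetilde{q}$ is in the limit point case at both endpoints, so $C_0^\infty(\R)$ is a core for $H_{\widetilde{q}}$.

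\emph{Step 4: $U$ is onto.} Let $(y, g)$ be orthogonal to the range of $U$. As $U$ is real, we may assume that $y$ and $g$ are real. Put $W(x) := \int_{-\infty}^x y u_1 - \int_x^\infty y u_2 \in \mathscr{K}$. By Fubini's theorem, the orthogonality means that $y = \langle v, W - g \rangle$ a.e. Equivalently,
\begin{equation*}
  y = \langle u, r \rangle, \qquad r := S^{-1} (W - g).
\end{equation*}
Since $r' = S^{-1} (y u - \langle r, u \rangle u) = 0$, the vector $r = (r_1, r_2)$ does not depend on $x$.

Take $f \in C_0^\infty(\R)$, and let $f_t = \cos(t \sqrt{H_q}) f$ be the solution of the wave equation with data $(f, 0)$. It is smooth and has compact support in $x$, so $\int f_t u = \cos(t \sqrt{\Lambda}) \int f u$. Hence
\begin{equation*}
  \big\langle \cos(t \sqrt{H_q}) f, y \big\rangle = \Big\langle \cos(t \sqrt{\Lambda}) \int f u, r \Big\rangle, \qquad t \in \R.
\end{equation*}
The two sides are integrals of $\cos t \sqrt{\lambda}$ against finite measures concentrated on $[0, \infty)$ and on $(-\infty, 0)$ respectively. The second measure has all exponential moments. By Lemma~\ref{lem:cosine} these measures are equal, so both vanish. Letting $f$ run over a countable set which is dense in $\Lp_2(-R, R)$ for every $R$, we obtain
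\begin{equation*}
  r_1(\lambda) u_1(\cdot, \lambda) + \mathbf{1}_E(\lambda) r_2(\lambda) u_2(\cdot, \lambda) \equiv 0 \qquad \text{for $\tau_1$-a.e.\ } \lambda.
\end{equation*}
The solutions $y_\pm$ are independent, and $a$ and $b$ are positive almost everywhere with respect to $\tau_1$ and $\tau_2$ respectively. So $r = 0$. Then $y = 0$, $W = 0$ and $g = W - S r = 0$.

Thus $U$ is unitary, and $U H_{\widetilde{q}} U^{-1} \subset H_q \oplus \Lambda$ by~(\ref{eq:intertwine}). Both operators are self-adjoint, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) was shown in Section~\ref{sec:necessary}. Assume (c) and write $A$ in the form~(\ref{eq:model}). Adding a constant to $A$ does not affect (b) or (c), so we may assume that $\mu(\{0\}) = 0$. Apply Proposition~\ref{prop:positive} to the parts of $\mu$ and $E$ in $(0, \infty)$, and then Proposition~\ref{prop:negative} to their parts in $(-\infty, 0)$. This gives (b).
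\end{proof}

Corollary~\ref{cor:sets} follows by taking $A = \M(\mu)$ with any finite measure $\mu$ whose support is $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The necessity was shown in Section~\ref{sec:necessary}. Conversely, let $A = \M(\mu)$, where $\mu$ is finite and, as above, $\mu(\{0\}) = 0$. Apply Lemma~\ref{lem:measure} to the part of $\mu$ in $(0, \infty)$, and then Lemma~\ref{lem:half} with $\du\tau = e^{-\lambda^2} \mathbf{1}_{(-\infty, 0)} \du\mu$. The resulting spectral measure is equivalent to $\mu$.
\end{proof}

\appendix
\section{Auxiliary results}

The first two lemmas adapt the wave equation method for essential self-adjointness (see, e.g., \cite{C73}) to operators which are not bounded below.

\begin{lemma} \label{lem:cosine}
Let $\nu$ be a finite complex measure on $\R$ with $\int_{-\infty}^0 e^{s |\lambda|} \du|\nu| < \infty$ for all $s$. Suppose that, for some $c \in \C$ and $z \notin \R$,
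\begin{equation*}
  \int \cos t \sqrt{\lambda} \,\du\nu(\lambda) = c \cos t \sqrt{z}, \qquad t \in \R.
\end{equation*}
Then $c = 0$ and $\nu = 0$.
\end{lemma}
\begin{proof}
Multiply by $(4 \pi s)^{-1/2} e^{-t^2 / 4s}$ and integrate in $t$. By Fubini's theorem, $\int e^{-s \lambda} \du\nu = c e^{-s z}$ for $s > 0$. Both sides are analytic for $\re s > 0$ and continuous for $\re s \ge 0$, so the identity also holds for imaginary $s$. There the left-hand side is bounded and $e^{-s z}$ is not. Hence $c = 0$ and $\widehat{\nu} = 0$.
\end{proof}

\begin{lemma} \label{lem:limit_point}
Let $L = -\du^2 / \du x^2 + q$ with a real smooth $q$, either on $\R$ or on $[0, \infty)$ with a condition $y'(0) = h y(0)$. Let $U$ be an isometry of $\Lp_2$ into a Hilbert space in which a self-adjoint operator $A$ with spectral measure $\mathsf{E}$ is given. Suppose that for every smooth $f$ with bounded support, satisfying the boundary condition if there is one, $U f$ lies in the domain of $A$ and
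\begin{equation*}
  U L f = A U f, \qquad \int_{-\infty}^0 e^{s |\lambda|} \,\du \| \mathsf{E}(\lambda) U f \|^2 < \infty \quad \text{for all } s.
\end{equation*}
Then $L$ is in the limit point case at every infinite endpoint.
\end{lemma}
\begin{proof}
Otherwise, for $z \notin \R$ there is a nonzero $y \in \Lp_2$ with $L y = \overline{z} y$ which satisfies the boundary condition, if any. Let $f$ be smooth with compact support in the interior of the interval. Let $f_t$ solve $\partial_t^2 f_t = -L f_t$ with initial data $(f, 0)$ and with the boundary condition. This solution is smooth, and has bounded support by finite speed of propagation.

Integration by parts gives $\partial_t^2 \langle f_t, y \rangle = -z \langle f_t, y \rangle$, so $\langle f_t, y \rangle = \langle f, y \rangle \cos t \sqrt{z}$. On the other hand, $\partial_t^2 U f_t = -A U f_t$. Applying the projections $\mathsf{E}([-N, N])$ we see that $U f_t = \cos(t \sqrt{A}) U f$. Therefore
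\begin{equation*}
  \int \cos t \sqrt{\lambda} \,\du \langle \mathsf{E}(\lambda) U f, U y \rangle = \langle f, y \rangle \cos t \sqrt{z}.
\end{equation*}
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:cosine} applies and gives $\langle f, y \rangle = 0$. As $f$ is arbitrary, $y = 0$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:weights}
Let $\nu$ be a finite positive singular measure on $\R$. There are a Borel set $Z$ of Lebesgue measure zero which carries $\nu$, and Borel functions $a \colon Z \to (0, 1]$ and $b \colon \R \to [0, 1]$, such that $b > 0$ Lebesgue-a.e.\ and
\begin{equation*}
  a(\lambda) b(\xi) \le |\lambda - \xi|, \qquad \lambda \in Z, \quad \xi \in \R.
\end{equation*}
\end{lemma}
\begin{proof}
By regularity, $\nu$ is carried by a union $Z$ of compact null sets $Z_1, Z_2, \ldots$. Choose $\varepsilon_j \in (0, 1)$ so that the $\varepsilon_j$-neighbourhood of $Z_j$ has Lebesgue measure at most $2^{-j}$. Put $a(\lambda) := \varepsilon_j$, where $j$ is the least index with $\lambda \in Z_j$, and
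\begin{equation*}
  b(\xi) := \min \Big\{ 1, \ \inf_j \frac{\dist(\xi, Z_j)}{\varepsilon_j} \Big\}.
\end{equation*}
The required inequality is immediate. By the Borel--Cantelli lemma, almost every $\xi \notin Z$ lies in only finitely many of the neighbourhoods, and for such $\xi$ we have $b(\xi) > 0$.
\end{proof}

\end{document}
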